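\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\la{\langle}
\def\ra{\rangle}
\def\E{{\mathsf E}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title[Positive product formulas away from the walls]
{Positive product formulas away from the walls for arbitrary
root systems and multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bessel functions of any finite reflection group $W$,
with any nonnegative multiplicities, have a positive product formula at
each pair $(x,y)$ for which the polytope $y+{\rm conv}(Wx)$ lies in a
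closed Weyl chamber. This establishes R\"osler's positivity conjecture for
these pairs. It is not a proof of the conjecture for all pairs.
The measure in the formula is the law of the endpoint of an explicit
random polygonal path. We obtain the same result for the hypergeometric
functions and the Jacobi polynomials of Heckman and Opdam. In the
corresponding range of weights, we show that the Littlewood--Richardson
coefficients of the Macdonald polynomials of any reduced root system are
nonnegative. The proofs rest on a maximum principle for a first order
system with reflections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

This paper is concerned with the product formula
\begin{equation}\label{PF}
J(x,\lambda)\,J(y,\lambda)=\int_V J(z,\lambda)\,dp_{x,y}(z)\,,
\qquad \forall \lambda\in V_\C\,,
\end{equation}
for the Bessel function $J$ of a root system. Here $V$ is a Euclidean
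space and $V_\C$ its complexification. We are given a root system $R$
spanning $V$, not necessarily crystallographic, with positive roots $R_+$,
reflections $s_\alpha$ and reflection group $W$, and a $W$-invariant family
of multiplicities $k_\alpha\ge0$, $\alpha\in R$. The Dunkl operators are
\begin{equation}\label{Dunkl}
D_\xi f(z):=\partial_\xi f(z)+\sum_{\alpha\in R_+}k_\alpha\la\alpha,\xi\ra\,
\frac{f(z)-f(s_\alpha z)}{\la\alpha,z\ra}\,,\qquad \xi\in V .
\end{equation}
By Dunkl \cite{Du} and Opdam \cite{O1}, there is a unique entire function
$E$ on $V_\C\times V_\C$ with the following properties:
\begin{itemize}
\item[(E1)] $D_\xi E(\cdot,\lambda)=\la\lambda,\xi\ra E(\cdot,\lambda)$
for all $\xi\in V$, and $E(0,\lambda)=1$.
\item[(E2)] $E(wz,w\lambda)=E(z,\lambda)$ for all $w\in W$.
\end{itemize}
The Bessel function is $J(z,\lambda):=|W|^{-1}\sum_{w\in W}E(wz,\lambda)$.

For special values of $k$, the functions $J(\cdot,\lambda)$ are the
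spherical functions of a flat symmetric space. Then \eqref{PF} holds with
a probability measure $p_{x,y}$, which describes the sum of two random
points on two orbits. For instance, if $R$ is of type $A$ and $k=1/2,1,2$,
then $p_{x,y}$ is the law of the spectrum of the sum of two independent
invariant real, complex or quaternionic Hermitian matrices with spectra $x$
and $y$. The conjecture stated by R\"osler in \cite{R2} is that \eqref{PF}
holds with a compactly supported probability measure for all $R$, all
$k\ge0$ and all $x,y\in V$. In general no group is available over which
one could average, and the known proofs require special root systems or
special multiplicities.

Our goal is a result without any condition on $R$ and $k$. We impose
instead a geometric condition on the pair $(x,y)$. For $x,\alpha\in V$ set
$$
C(x):={\rm conv}(Wx)\,,\qquad h_\alpha(x):=\max_{w\in W}|\la\alpha,wx\ra|\,.
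$$

\begin{definition}\label{def sep}
A pair $(x,y)\in V\times V$ is called separated if
\begin{equation}\label{sep}
|\la\alpha,y\ra|\ge h_\alpha(x)\,,\qquad\forall\alpha\in R\,.
\end{equation}
Equivalently, the polytope $y+C(x)$ is contained in a closed Weyl chamber.
\end{definition}

We prove three theorems, of which the first is the main one.

\begin{theorem}\label{Theorem 1}
Let $R$ be any root system and let $k\ge0$. For every separated pair
$(x,y)$ there is a probability measure $p_{x,y}$, supported in $y+C(x)$,
for which \eqref{PF} holds.
\end{theorem}

\begin{remark}\label{Remark 1}
$(i)$ The measure is explicit. A particle starts at $y$ at time $0$, with a
velocity $v$ chosen uniformly in $Wx$. When it is at $z$ at time $t<1$, its
velocity jumps from $v$ to $s_\alpha v$, $\alpha\in R_+$, at the rate
\begin{equation}\label{rational rate}
k_\alpha\Big(\frac1{1-t}-\frac{\la\alpha,v\ra}{\la\alpha,z\ra}\Big)\,.
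\end{equation}
Then $p_{x,y}$ is the law of its position at time $1$.\\
$(ii)$ For a given $x$, the theorem covers all $y$ outside a union of slabs
around the walls. In type $A_{N-1}$ with $k=\beta/2$ it says that the
$\beta$-addition of spectra considered in \cite{GM} is given by a
probability measure, for all $N$ and $\beta>0$, whenever
$\min_{i\ne j}|y_i-y_j|\ge\max_{i,j}|x_i-x_j|$.\\
$(iii)$ In nondegenerate cases $p_{x,y}$ is absolutely continuous and its
support is all of $y+C(x)$. See Proposition \ref{prop support} in
Appendix \ref{appendix}.
\end{remark}

Next let $R$ be crystallographic, possibly nonreduced. Denote by $\Lambda$
its weight lattice, by $\Lambda_+$ the set of dominant weights, and set
$\rho:=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha$. Let $F_\lambda$,
$\lambda\in V_\C$, be the hypergeometric function of Heckman and Opdam, with
the conventions of \cite{O2}, so that $F_\lambda(0)=1$. For
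$\mu\in\Lambda_+$, $F_{\mu+\rho}$ is the normalized Jacobi polynomial. It
is a finite linear combination of the functions
$e^\nu(z):=e^{\la\nu,z\ra}$, $\nu\in\Lambda$.

\begin{theorem}\label{Theorem 2}
Let $R$ be any crystallographic root system and let $k\ge0$.\\
$(i)$ For every separated pair $(x,y)$ there is a probability measure
$p^{H}_{x,y}$, supported in $y+C(x)$, such that
$$
F_\lambda(x)F_\lambda(y)=\int F_\lambda(z)\,dp^{H}_{x,y}(z)\,,
\qquad\forall\lambda\in V_\C\,.
$$
$(ii)$ If ${\rm dist}(\la\alpha,y\ra,2\pi\Z)\ge h_\alpha(x)$ for all
$\alpha\in R$, there is a probability measure $p^{T}_{x,y}$, supported in
$y+C(x)$, such that
$$
F_{\mu+\rho}(ix)F_{\mu+\rho}(iy)=\int F_{\mu+\rho}(iz)\,dp^{T}_{x,y}(z)\,,
\qquad\forall\mu\in\Lambda_+\,.
$$
\end{theorem}

The third result is a discrete counterpart of Theorem \ref{Theorem 1}.
Let $R$ be reduced, irreducible and crystallographic, and let $0<q<1$. The
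Macdonald polynomials $P_\lambda$, $\lambda\in\Lambda_+$, are the monic
$W$-invariant orthogonal polynomials on the compact torus for the weight
$\prod_{\alpha\in R}(e^\alpha;q)_\infty/(q^{k_\alpha}e^\alpha;q)_\infty$
(cf. \cite{Ma}). Their Littlewood--Richardson coefficients are defined by
$P_\lambda P_\mu=\sum_{\nu\in\Lambda_+}c^\nu_{\lambda\mu}P_\nu$.

\begin{theorem}\label{Theorem 3}
Let $0<q<1$ and $k_\alpha>0$ for all $\alpha\in R$. If
$\lambda,\mu\in\Lambda_+$ and the pair $(\lambda+\rho,\mu+\rho)$ is
separated, then $c^\nu_{\lambda\mu}\ge0$ for all $\nu\in\Lambda_+$.
\end{theorem}

\begin{remark}
For given $\lambda$ and $k$, the hypothesis holds for all $\mu$ in a
translate of $\Lambda_+$. It does not involve $q$. Letting $q\to1$, one
obtains the same statement for the Jacobi polynomials of $R$.
\end{remark}

\noindent
{\bf Comments on Theorem \ref{Theorem 1} -- Theorem \ref{Theorem 3}.}
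$(i)$ Theorem \ref{Theorem 1} falls short of the full conjecture. We make no
claim if neither $(x,y)$ nor $(y,x)$ is separated. For positive
multiplicities, \eqref{sep} is the exact limit of our construction: if it
fails, one of the rates \eqref{rational rate} is negative or undefined
already at time $0$.\\
$(ii)$ For general $R$ and $k$, we know of no earlier result which gives
positivity in \eqref{PF} on a nonempty open set of pairs. The theorem
applies, for example, to $D_n$, $E_8$ and $H_4$ with any multiplicity, and
to $B_n$ and $F_4$ with two arbitrary multiplicities.\\
$(iii)$ Type $A$ has a special status, since there the positivity problems
above are tied to the conjectures of Stanley \cite{St} on Jack polynomials.
The preprint \cite{Rem} refers to a recent Lean formalization of these
conjectures and of a Macdonald version. We have not examined it, and we
claim no priority for positivity in type $A$.

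\smallskip
\noindent
{\bf Method of proof.}
The product $J(X,\lambda)J(Y,\lambda)$ is an average over $W$ of a function
$u(X,Y)$ which is invariant only under the diagonal action of $W$ and solves
the first order system $D^X_\xi u=D^Y_\xi u$. Along a characteristic of
this system, $X$ shrinks to $0$ while $X+Y$ stays constant. By the diagonal
invariance, reflecting $X$ and reflecting $Y$ have the same effect on $u$.
The reflection terms of the two Dunkl operators therefore merge into one
term for each root, with the coefficient \eqref{rational rate}. This
coefficient is nonnegative as long as $X$ is closer than $Y$ to the wall in
question, and condition \eqref{sep} keeps it so until $X$ reaches $0$. Hence
$u(x,y)$ is an average of values of $u(0,\cdot)=J(\cdot,\lambda)$. In the
proof of Theorem \ref{Theorem 3}, the characteristic is replaced by a
gallery of alcoves along a straight segment.

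\smallskip
\noindent
{\bf Related work.}
Besides rank one and the symmetric spaces, positive product formulas for
all pairs are known for three one-parameter families of multiplicities in
the types $B$ and $BC$, by R\"osler \cite{R3}, \cite{R4} and Remling and
R\"osler \cite{RR}. They are also known for $k=1$ and all finite reflection
groups, by Biane, Bougerol and O'Connell \cite{BBO}. For general $R$ and
$k$, the closest results are the positivity of the intertwining operator
\cite{R1} and the positive product formula of \cite{R2}, in which one
factor is radial. Recently, Mergny \cite{Me} proved positivity for the
limit $N\to\infty$, $N\beta/2\to c$ of the $\beta$-addition. For the
Hall--Littlewood case of Theorem \ref{Theorem 3} see \cite{Sc}.

Several ideas that we use have a history. In one variable, it is classical
to derive positive product formulas from a maximum principle for a
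hyperbolic equation. See Ch\'ebli \cite{Ch} and, for the discrete case,
Askey \cite{As} and Szwarc \cite{Sz}. Solving a hyperbolic system by means
of a particle with a randomly switching velocity goes back to Goldstein and
Kac (cf. \cite{Ka}). Our paths are random relatives of those of Littelmann
\cite{Li} and of the folded alcove walks of Ram and Yip \cite{RY}. The
recursion in Section \ref{section Macdonald} is the one behind Yip's formula
\cite{Y} for $c^\nu_{\lambda\mu}$, whose terms in general have both signs.
Galleries along a segment were used by Lenart and Postnikov \cite{LP}.

\smallskip
\noindent
{\bf Organisation.}
Section \ref{section path} contains the construction of the random path and
the maximum principle (Theorem \ref{Theorem 4}). Theorem \ref{Theorem 1} and
Theorem \ref{Theorem 2} are deduced from it in Section \ref{section proofs},
and Theorem \ref{Theorem 3} is proved in Section \ref{section Macdonald}.
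Appendix \ref{appendix} deals with the support and the absolute continuity
of the measures.

\smallskip
\noindent
{\bf Notation.}
We write $\alpha^\vee:=2\alpha/\la\alpha,\alpha\ra$. A superscript $X$ or
$Y$ indicates the variable in which an operator acts. We often use that
$C(x)$ is convex, $W$-invariant and contains $0$, and that
$h_{w\alpha}(x)=h_\alpha(wx)=h_\alpha(x)$ for $w\in W$.

\section{The random path and the maximum principle}\label{section path}

We treat three cases at once. Each consists of a subgroup $\Gamma$ of $\R$
and a function $\theta$ on $\R\setminus\Gamma$:
\begin{itemize}
\item[(R)] $\Gamma=\{0\}$ and $\theta(s)=1/s$;
\item[(H)] $\Gamma=\{0\}$ and $\theta(s)=\frac12\coth(s/2)$;
\item[(T)] $\Gamma=2\pi\Z$ and $\theta(s)=\frac12\cot(s/2)$.
\end{itemize}
Set $|s|_\Gamma:={\rm dist}(s,\Gamma)$. The function $\theta$ is odd and
satisfies $|\theta(s)|=\theta(|s|_\Gamma)$. It is strictly decreasing on
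$(0,\infty)$ in the cases (R), (H), and on $(0,\pi]$ in the case (T).
Extending \eqref{Dunkl}, let
\begin{equation}\label{D theta}
D_\xi f(z):=\partial_\xi f(z)+\sum_{\alpha\in R_+}k_\alpha\la\alpha,\xi\ra\,
\theta(\la\alpha,z\ra)\big(f(z)-f(s_\alpha z)\big)\,.
\end{equation}
Terms with $\la\alpha,\xi\ra=0$ are omitted from the sum.

\begin{definition}\label{def admissible}
A smooth function $u:V\times V\to\C$ is called admissible if
\begin{itemize}
\item[(A1)] $u(wX,wY)=u(X,Y)$ for all $w\in W$;
\item[(A2)] $D^X_\xi u=D^Y_\xi u$ for all $\xi\in V$, at all points with
$\la\alpha,X\ra,\la\alpha,Y\ra\notin\Gamma$ for every $\alpha\in R$.
\end{itemize}
\end{definition}

By continuity, the identity in (A2) then holds for a given $\xi$ as soon as
$\la\alpha,X\ra,\la\alpha,Y\ra\notin\Gamma$ for the roots with
$\la\alpha,\xi\ra\ne0$.

\begin{theorem}\label{Theorem 4}
{\sc (Maximum principle.)}
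In any of the cases {\rm(R), (H), (T)}, assume that
\begin{equation}\label{sep Gamma}
|\la\alpha,y\ra|_\Gamma\ge h_\alpha(x)\,,\qquad\forall\alpha\in R\,.
\end{equation}
Then there is a probability measure $\sigma_{x,y}$, supported in $y+C(x)$,
such that every admissible function $u$ satisfies
$$
u(x,y)=\int u(0,z)\,d\sigma_{x,y}(z)\,.
$$
\end{theorem}

For the rest of this section we fix $x,y$ as in \eqref{sep Gamma}. Note that
in the case (T) this condition forces $h_\alpha(x)\le\pi$. Let
$$
\Omega:=\{(t,v,z)\,:\,0\le t<1,\ v\in Wx,\ z\in y+tC(x)\}\,.
$$
For $\alpha\in R_+$ and $(t,v,z)\in\Omega$ define $r_\alpha(t,v,z):=0$ if
$\la\alpha,v\ra=0$, and otherwise
\begin{equation}\label{rates}
r_\alpha(t,v,z):=k_\alpha\la\alpha,v\ra
\Big(\theta\big((1-t)\la\alpha,v\ra\big)-\theta\big(\la\alpha,z\ra\big)\Big)\,.
\end{equation}

\begin{lemma}\label{lemma rates}
The functions $r_\alpha$ are well defined, continuous and nonnegative on
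$\Omega$. For any $t_*<1$ they are bounded on $\Omega\cap\{t\le t_*\}$.
\end{lemma}

\begin{proof}
Let $(t,v,z)\in\Omega$ with $a:=|\la\alpha,v\ra|>0$. Since $z-y\in tC(x)$,
one has $|\la\alpha,z-y\ra|\le t\,h_\alpha(x)$. Hence by \eqref{sep Gamma},
\begin{equation}\label{distance}
|\la\alpha,z\ra|_\Gamma\ \ge\ (1-t)\,h_\alpha(x)\ \ge\ (1-t)\,a\ >\ 0\,.
\end{equation}
So \eqref{rates} is well defined and continuous, and
$|\theta(\la\alpha,z\ra)|\le\theta((1-t)a)$. As $\theta$ is odd, the first
term of \eqref{rates} equals $k_\alpha a\,\theta((1-t)a)$. It follows that
$0\le r_\alpha(t,v,z)\le2k_\alpha a\,\theta((1-t)a)$.
\end{proof}

Let $(v_t,Z_t)_{0\le t<1}$ be the piecewise deterministic Markov process
(cf. \cite{Da}) with
$$
v_0=x\,,\qquad Z_t=y+\int_0^tv_s\,ds\,,
$$
in which $v_t$ jumps to $s_\alpha v_t$ at the rate $r_\alpha(t,v_t,Z_t)$.
Whatever the jumps are, $v_t$ stays in $Wx$, and so $(t,v_t,Z_t)$ stays in
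$\Omega$. By Lemma \ref{lemma rates} the process is well defined and has
finitely many jumps on each interval $[0,t_*]$, $t_*<1$. Explicitly, the
event that the jumps in $[0,t_*]$ are by the roots
$\alpha_1,\dots,\alpha_m$ at the times $t_1<\dots<t_m$ has the density
\begin{equation}\label{density}
\prod_{j=1}^m r_{\alpha_j}(t_j,v_{t_j-},Z_{t_j})\,
\exp\Big(-\int_0^{t_*}\sum_{\alpha\in R_+}r_\alpha(t,v_t,Z_t)\,dt\Big)
\end{equation}
with respect to $dt_1\cdots dt_m$. We denote the law of the process by
$\PP$. For any function $\varphi(t,v,z)$ of class $C^1$ in $(t,z)$, Dynkin's
formula reads
\begin{equation}\label{Dynkin}
\EE\,\varphi(t_*,v_{t_*},Z_{t_*})=\varphi(0,x,y)
+\EE\int_0^{t_*}\mathcal L\varphi(t,v_t,Z_t)\,dt\,,
\end{equation}
where
$$
\mathcal L\varphi:=\partial_t\varphi+\la v,\nabla_z\varphi\ra
+\sum_{\alpha\in R_+}r_\alpha(t,v,z)
\big(\varphi(t,s_\alpha v,z)-\varphi(t,v,z)\big)\,.
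$$

\begin{lemma}\label{lemma harmonic}
If $u$ is admissible, then $\varphi(t,v,z):=u((1-t)v,z)$ satisfies
$\mathcal L\varphi=0$ on $\Omega$.
\end{lemma}

\begin{proof}
Fix $(t,v,z)\in\Omega$ and set $X:=(1-t)v$, $Y:=z$. By (A1), one has
$u(X,s_\alpha Y)=u(s_\alpha X,Y)$. Hence the two reflection differences
coincide,
$$
u(X,Y)-u(X,s_\alpha Y)=u(X,Y)-u(s_\alpha X,Y)=:\delta_\alpha\,,
$$
and $\delta_\alpha=\varphi(t,v,z)-\varphi(t,s_\alpha v,z)$.
In view of \eqref{distance}, we may apply (A2) with $\xi=v$ at the point
$(X,Y)$. It gives
$$
\partial^Y_vu-\partial^X_vu=\sum_{\alpha\in R_+}k_\alpha\la\alpha,v\ra
\big(\theta(\la\alpha,X\ra)-\theta(\la\alpha,Y\ra)\big)\delta_\alpha
=\sum_{\alpha\in R_+}r_\alpha(t,v,z)\,\delta_\alpha\,.
$$
The left hand side equals $\partial_t\varphi+\la v,\nabla_z\varphi\ra$.
\end{proof}

\noindent
{\em Proof of Theorem \ref{Theorem 4}.}
The path $t\mapsto Z_t$ has constant speed $|x|$, so it has a limit
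$Z_1\in y+C(x)$ as $t\to1$. Let $\sigma_{x,y}$ be the law of $Z_1$. If $u$
is admissible, then \eqref{Dynkin} and Lemma \ref{lemma harmonic} yield
$$
u(x,y)=\EE\,u\big((1-t_*)v_{t_*},Z_{t_*}\big)\,,\qquad 0\le t_*<1\,.
$$
The arguments of $u$ remain in a fixed compact set and tend to $(0,Z_1)$ as
$t_*\to1$. The theorem follows by dominated convergence.
\hfill$\square$

\section{Proofs of Theorem \ref{Theorem 1} and Theorem \ref{Theorem 2}}
\label{section proofs}

Condition \eqref{sep Gamma} is unchanged when $x$ is replaced by $wx$. We
may thus define the probability measure
\begin{equation}\label{def p}
p_{x,y}:=\frac1{|W|}\sum_{w\in W}\sigma_{wx,y}\,,
\end{equation}
which is supported in $y+C(x)$. In the cases (H) and (T) we denote it by
$p^H_{x,y}$ and $p^T_{x,y}$. Suppose that $f$ is a function with $f(0)=1$
and that there is an admissible function $u$ with
\begin{equation}\label{average}
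\frac1{|W|}\sum_{w\in W}u(wX,Y)=f(X)f(Y)\,,\qquad\forall X,Y\in V\,.
\end{equation}
Taking $X=0$ shows that $u(0,\cdot)=f$. Theorem \ref{Theorem 4} then gives
$f(x)f(y)=\int f\,dp_{x,y}$. It remains to find $u$ for each of the
functions in question.

\medskip
\noindent
{\em Proof of Theorem \ref{Theorem 1}.}
We are in the case (R). For $\lambda\in V_\C$ let
$$
u(X,Y):=\frac1{|W|}\sum_{g\in W}E(X,g\lambda)\,E(Y,g\lambda)\,.
$$
Each term satisfies (A2) by (E1), and the sum satisfies (A1) by (E2). Again
by (E2), the average of $E(wX,g\lambda)$ over $w$ equals $J(X,\lambda)$ for
every $g$, and the average of $E(Y,g\lambda)$ over $g$ equals
$J(Y,\lambda)$. Hence \eqref{average} holds with $f=J(\cdot,\lambda)$.
\hfill$\square$

\medskip

The measures $\sigma_{x,y}$ themselves represent the Dunkl translation on
invariant functions. For a Schwartz function $f$ with Dunkl transform
$\widehat f$, this translation is
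$$
\tau_xf(y):=\int_V\widehat f(\xi)\,E(x,i\xi)E(y,i\xi)\,d\omega(\xi)\,.
$$
Here $d\omega$ is the multiple of
$\prod_{\alpha\in R}|\la\alpha,\xi\ra|^{k_\alpha}d\xi$ for which
$\tau_0f=f$ (cf. \cite{dJ}). In general $\tau_x$ does not preserve
positivity, but it does so on radial functions \cite{R2}.

\begin{corollary}
If $(x,y)$ is separated and $f$ is a $W$-invariant Schwartz function, then
$\tau_xf(y)=\int f\,d\sigma_{x,y}$. In particular, $f\ge0$ implies
$\tau_xf(y)\ge0$.
\end{corollary}

\begin{proof}
By the bounds on the derivatives of $E$ in \cite{dJ}, the function
$u(X,Y):=\tau_Xf(Y)$ is smooth and can be differentiated under the integral.
It satisfies (A2) by (E1). It satisfies (A1) by (E2), because $\widehat f$
and $\omega$ are $W$-invariant. Now apply Theorem \ref{Theorem 4}.
\end{proof}

For Theorem \ref{Theorem 2} we need the Cherednik operators
$$
\mathcal T_\xi:=\partial_\xi+\sum_{\alpha\in R_+}k_\alpha\la\alpha,\xi\ra\,
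\frac1{1-e^{-\alpha}}\,(1-s_\alpha)-\la\rho,\xi\ra\,,\qquad\xi\in V\,.
$$
They act on the real span $\R[\Lambda]$ of the $e^\nu$, $\nu\in\Lambda$. We
equip this space with the $L^2$ inner product on the compact torus for the
weight $\prod_{\alpha\in R}|1-e^\alpha|^{k_\alpha}$, which is real and
$W$-invariant. We use the following results, for which we refer to
\cite[Sections 2, 3 and 6]{O2}.
\begin{itemize}
\item[(H1)] The operators $\mathcal T_\xi$ are symmetric. For each
$\mu\in\Lambda_+$ there is a finite dimensional subspace
$M_\mu\subset\R[\Lambda]$, stable under $W$ and all $\mathcal T_\xi$, whose
$W$-invariant elements are the multiples of $F_{\mu+\rho}$. It is spanned by
the nonsymmetric Jacobi polynomials with index in $W\mu$.
\item[(H2)] $F_\lambda(z)$ is continuous on $V_\C\times V$ and entire in
$\lambda$, and
$|F_\lambda(z)|\le|W|^{1/2}e^{|{\rm Re}\,\lambda|\,|z|}$.
\end{itemize}

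\noindent
{\em Proof of Theorem \ref{Theorem 2}.}
$(i)$ In the case (H), \eqref{D theta} is the operator of Heckman
\cite{He}. Since $(1-e^{-s})^{-1}=\frac12\coth(s/2)+\frac12$, one has
$$
D_\xi=\mathcal T_\xi+\frac12\sum_{\alpha\in R_+}k_\alpha\la\alpha,\xi\ra\,s_\alpha\,.
$$
Fix $\mu\in\Lambda_+$ and an orthonormal basis $f_1,\dots,f_d$ of $M_\mu$
such that $f_1=f_1(0)F_{\mu+\rho}$. By (H1), in this basis each $D_\xi$ has a
real symmetric matrix and each $w\in W$ a real orthogonal matrix. Therefore
$$
u(X,Y):=\frac1{f_1(0)^2}\sum_{j=1}^df_j(X)f_j(Y)
$$
is admissible. Averaging over $W$ is the orthogonal projection of $M_\mu$
onto $\R f_1$, so \eqref{average} holds with $f=F_{\mu+\rho}$. It follows
that
$$
G(\lambda):=F_\lambda(x)F_\lambda(y)-\int F_\lambda\,dp^H_{x,y}
$$
vanishes on $\rho+\Lambda_+$. By (H2), $G$ is entire and
$|G(\lambda)|\le Ke^{K|{\rm Re}\,\lambda|}$ for some $K>0$. Write
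$\lambda=\rho+\sum_jn_j\omega_j$, where the fundamental weights $\omega_j$
form a basis of $V$. In each variable $n_j$, the function $G$ is of
exponential type and bounded on the imaginary axis. It vanishes when all
$n_j$ are nonnegative integers. Carlson's theorem, applied to one variable
after the other, gives $G\equiv0$.\\
$(ii)$ The function $u$ of $(i)$ is entire. Since
$\coth(is/2)=-i\cot(s/2)$, the function $(X,Y)\mapsto u(iX,iY)$ is admissible
in the case (T). It satisfies \eqref{average} with
$f(z)=F_{\mu+\rho}(iz)$.
\hfill$\square$

\section{Proof of Theorem \ref{Theorem 3}}\label{section Macdonald}

We begin by recalling what we need about nonsymmetric Macdonald polynomials.
Let $\alpha_1,\dots,\alpha_n$ be the simple roots and let $\phi$ be the root
for which $\phi^\vee$ is the highest coroot. Set
$$
a_0(z):=1-\la z,\phi^\vee\ra\,,\qquad
a_i(z):=\la z,\alpha_i^\vee\ra\quad(1\le i\le n)\,.
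$$
Denote by $s_i$ the reflection in $\{a_i=0\}$ and by
$A:=\{a_0>0,\dots,a_n>0\}$ the fundamental alcove. The walls of the alcoves
are the hyperplanes on which some $\la z,\alpha^\vee\ra$ is an integer. Put
$k_0:=k_\phi$, $k_i:=k_{\alpha_i}$ for $i\ge1$, and
$$
\tau_i:=q^{k_i/2}\,,\qquad
b_i(s):=\frac{\tau_i-\tau_i^{-1}}{1-q^{s}}\quad(s\ne0)\,.
$$
The function $b_i$ is positive on $(-\infty,0)$, and it is negative and
increasing on $(0,\infty)$. Hence
\begin{equation}\label{monotone}
b_i(s')\ge b_i(s)\qquad\text{whenever}\qquad|s'|\ge s>0\,.
\end{equation}
For $\eta\in\Lambda$, let $R_\eta$ be the system of positive roots which
consists of the $\alpha\in R_+$ with $\la\eta,\alpha\ra>0$ and of the
negatives of the other elements of $R_+$. Define
$$
\eta^\sharp:=\eta+\frac12\sum_{\alpha\in R_\eta}k_\alpha\alpha\,.
$$
Then $\eta^\sharp-\eta\in W\rho$, and $\eta^\sharp=\eta+\rho$ if $\eta$ is
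strictly dominant. If $a_i(\eta)>0$, then the gradient of $a_i$ is the coroot
of an element of $R_\eta$. Thus
\begin{equation}\label{sign}
a_i(\eta)>0\quad\Longrightarrow\quad a_i(\eta^\sharp)>0\,.
\end{equation}

The nonsymmetric Macdonald polynomials $\E_\eta$, $\eta\in\Lambda$, form a
basis of $\R[\Lambda]$, with $\E_0=1$. The following facts are due to
Cherednik \cite{Che} and Macdonald. See
\cite[Sections 2.8, 5.4, 5.7, 5.10]{Ma}, in the case (1.4.1) of that book.
The operators in (M2) and (M3) belong to the algebra generated by the finite
Demazure--Lusztig operators and the multiplications by the $e^\eta$. In
particular, $T_0$ is the affine generator of this algebra and contains no
$q$-shift.
\begin{itemize}
\item[(M1)] If $a_i(\eta)\ne0$, then $(s_i\eta)^\sharp=s_i(\eta^\sharp)$.
\item[(M2)] There are linear operators $T_0,\dots,T_n$ on $\R[\Lambda]$ which
commute with multiplication by $W$-invariant elements and satisfy
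$(T_i-\tau_i)(T_i+\tau_i^{-1})=0$. If $a_i(\eta)=0$, then $T_i\E_\eta$ is a
multiple of $\E_\eta$. Otherwise
$$
T_i\E_\eta=b_i\big(a_i(\eta^\sharp)\big)\E_\eta+c_i(\eta)\,\E_{s_i\eta}\,,
$$
where $c_i(\eta)>0$ if $a_i(\eta)>0$.
\item[(M3)] For each $\gamma\in\Lambda\cap\overline A$ there is a linear
operator $U_\gamma$ with $U_\gamma1=\E_\gamma$ which commutes with
multiplication by $W$-invariant elements and permutes the $\E_\eta$ up to
positive factors.
\item[(M4)] For $\nu\in\Lambda_+$ one has
$P_\nu=\sum_{\eta\in W\nu}d_\eta\E_\eta$ with $d_\eta>0$. Indeed, $d_\eta$
is a product of factors $(q^{k_\alpha}-q^s)/(1-q^s)$ with $s>k_\alpha$.
\end{itemize}

\begin{lemma}\label{lemma c}
If $a_i(\eta)\ne0$ and $|a_i(\eta^\sharp)|>k_i$, then $c_i(s_i\eta)>0$.
\end{lemma}

\begin{proof}
Let $s:=|a_i(\eta^\sharp)|$. By (M1) and (M2), $T_i$ acts on the span of
$\E_\eta$ and $\E_{s_i\eta}$ by a nonscalar matrix with the diagonal entries
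$b_i(s)$ and $b_i(-s)$. By the quadratic relation its determinant is $-1$.
Hence
$$
c_i(\eta)\,c_i(s_i\eta)=1+b_i(s)b_i(-s)
=\frac{(1-q^{s+k_i})(1-q^{s-k_i})}{(1-q^s)^2}>0\,.
$$
By (M2) one of the two factors on the left is positive, so both are.
\end{proof}

From now on $\lambda$ and $\mu$ are as in Theorem \ref{Theorem 3}. We may
assume that $\lambda\ne0$. As $R$ is irreducible, $h_{\alpha^\vee}(\lambda)>0$
for every root $\alpha$. On the dominant chamber, $h_{\alpha^\vee}$ is the
inner product with the dominant element of $W\alpha^\vee$. Moreover, every
root is conjugate to a simple one, and $\la\rho,\alpha_i^\vee\ra=k_i$ for
$i\ge1$. Hence
\begin{equation}\label{h additive}
h_{\alpha^\vee}(\lambda+\rho)=h_{\alpha^\vee}(\lambda)+h_{\alpha^\vee}(\rho)\,,
\qquad h_{\alpha^\vee}(\rho)\ge k_\alpha\,.
\end{equation}
The hypothesis therefore gives
$\la\mu,\alpha_i^\vee\ra\ge h_{\alpha_i^\vee}(\lambda)>0$ for $1\le i\le n$.
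So the pair $(\lambda,\mu)$ is separated as well, and $\mu^\sharp=\mu+\rho$.

Fix $\gamma\in-W\lambda$. Take a generic point $z_*\in A$ close to $0$. Let
$A=A_0,A_1,\dots,A_m$ be the alcoves met successively by the half-open
segment $[z_*,\gamma)$, and let $H_j$ be the wall between $A_{j-1}$ and
$A_j$. Then $\gamma\in\overline{A_m}$, and $\gamma$ lies strictly on the same
side of $H_j$ as $A_j$. The wall $H_j$ meets $[0,\gamma]$ in exactly one
point $t_j\gamma$. Since $z_*$ is close to $0$,
$$
0\le t_1\le\dots\le t_m<1\,.
$$
Write $A_j=g_jA$ with $g_j=s_{i_1}\cdots s_{i_j}$, and set
$\gamma_j:=g_j^{-1}\gamma$. Then
\begin{equation}\label{gamma}
\gamma_0=\gamma\,,\qquad\gamma_{j-1}=s_{i_j}\gamma_j\,,\qquad
a_{i_j}(\gamma_j)>0\,,\qquad\gamma_m\in\overline A\,.
\end{equation}
For $0\le j\le m$, let $S_j$ be the set of all weights
$\epsilon_j\cdots\epsilon_1\mu$ with $\epsilon_l\in\{1,s_{i_l}\}$. In
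particular, $S_0=\{\mu\}$. The next lemma plays the role of
Lemma \ref{lemma rates}.

\begin{lemma}\label{lemma discrete}
Let $1\le j\le m$, $i:=i_j$ and $\eta\in S_{j-1}$. Then
$$
a_i(\eta)\ne0\,,\qquad|a_i(\eta^\sharp)|>k_i\,,\qquad
|a_i(\eta^\sharp)|\ge a_i(\gamma_j^\sharp)>0\,.
$$
\end{lemma}

\begin{proof}
Write $\eta=\epsilon_{j-1}\cdots\epsilon_1\mu$. For any $z_0\in V$ set
$z_l:=\epsilon_l\cdots\epsilon_1z_0$. We claim that
\begin{equation}\label{unfolded}
g_{l-1}z_{l-1}-t_l\gamma\ \in\ Wz_0+t_l\,C(\lambda)\,,\qquad1\le l\le j\,.
\end{equation}
For $l=1$ this holds because $-\gamma\in W\lambda$. Assume it for some $l<j$.
If $\epsilon_l=s_{i_l}$, then $g_lz_l=g_{l-1}z_{l-1}$. If $\epsilon_l=1$,
then $g_lz_l$ is the mirror image of $g_{l-1}z_{l-1}$ in $H_l$. Since
$t_l\gamma\in H_l$, in both cases $g_lz_l-t_l\gamma$ belongs to the
$W$-invariant set $Wz_0+t_lC(\lambda)$. Adding
$-(t_{l+1}-t_l)\gamma\in(t_{l+1}-t_l)C(\lambda)$ gives \eqref{unfolded} for
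$l+1$.

The affine function $a_i\circ g_{j-1}^{-1}$ vanishes on $H_j$. It thus has
the form $z\mapsto\la z-t_j\gamma,\beta^\vee\ra$, where $\beta$ is a root with
$k_\beta=k_i$. Abbreviate $h:=h_{\beta^\vee}$. By \eqref{unfolded},
\begin{equation}\label{lower}
|a_i(z_{j-1})|\ \ge\ \min_{w\in W}|\la wz_0,\beta^\vee\ra|-t_j\,h(\lambda)\,.
\end{equation}
First take $z_0=\mu$. Since $(\lambda,\mu)$ is separated, \eqref{lower} gives
$|a_i(\eta)|\ge(1-t_j)h(\lambda)>0$. The same argument applies to all smaller
indices, so (M1) shows that
$\eta^\sharp=\epsilon_{j-1}\cdots\epsilon_1(\mu+\rho)$. Now take
$z_0=\mu+\rho$. By \eqref{lower}, \eqref{h additive} and the hypothesis of
Theorem \ref{Theorem 3},
$$
|a_i(\eta^\sharp)|\ \ge\ (1-t_j)\,h(\lambda)+h(\rho)\ >\ k_i\,.
$$
On the other hand, $a_i(\gamma_j^\sharp)>0$ by \eqref{sign} and
\eqref{gamma}, and $\gamma_j^\sharp=s_ig_{j-1}^{-1}(\gamma^\sharp)$ by (M1).
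Since $\gamma^\sharp-\gamma\in W\rho$, we conclude that
$$
a_i(\gamma_j^\sharp)=|\la\gamma^\sharp-t_j\gamma,\beta^\vee\ra|
\ \le\ (1-t_j)\,h(\lambda)+h(\rho)\,.
$$
The last two estimates prove the lemma.
\end{proof}

\noindent
{\em Proof of Theorem \ref{Theorem 3}.}
Let $\nu\in\Lambda_+$ and denote by $N_j(\eta)$ the coefficient of $\E_\eta$
in $\E_{\gamma_j}P_\nu$. We show by descending induction on $j$ that
$N_j\ge0$ on $S_j$. For $j=m$ this follows from (M3) and (M4), since
$\E_{\gamma_m}P_\nu=U_{\gamma_m}P_\nu$. Let $1\le j\le m$ and $i:=i_j$. By
(M2) and \eqref{gamma},
$$
c_i(\gamma_j)\,\E_{\gamma_{j-1}}P_\nu
=\big(T_i-b_i(a_i(\gamma_j^\sharp))\big)\big(\E_{\gamma_j}P_\nu\big)\,,
\qquad c_i(\gamma_j)>0\,.
$$
Let $\eta\in S_{j-1}$. Since $a_i(\eta)\ne0$, comparing the coefficients of
$\E_\eta$ yields
\begin{align*}
c_i(\gamma_j)\,N_{j-1}(\eta)
={}&\Big(b_i\big(a_i(\eta^\sharp)\big)-b_i\big(a_i(\gamma_j^\sharp)\big)\Big)N_j(\eta)\\
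&+c_i(s_i\eta)\,N_j(s_i\eta)\,.
\end{align*}
Both $\eta$ and $s_i\eta$ lie in $S_j$. The factors in front of $N_j(\eta)$
and $N_j(s_i\eta)$ are nonnegative by Lemma \ref{lemma discrete},
\eqref{monotone} and Lemma \ref{lemma c}. This completes the induction.

For $j=0$ we have shown that the coefficient of $\E_\mu$ in $\E_\gamma P_\nu$
is nonnegative, for every $\gamma\in-W\lambda$. Let $\lambda^*$ be the
dominant element of $-W\lambda$. By (M4), the coefficient of $\E_\mu$ in
$P_{\lambda^*}P_\nu$ is nonnegative too. It equals
$d_\mu c^\mu_{\lambda^*\nu}$, so $c^\mu_{\lambda^*\nu}\ge0$. Finally,
$\overline{P_\lambda}=P_{\lambda^*}$ on the compact torus. In the inner
product for which the Macdonald polynomials are orthogonal, one therefore has
$$
c^\nu_{\lambda\mu}\,\|P_\nu\|^2=(P_\lambda P_\mu,P_\nu)
=(P_\mu,P_{\lambda^*}P_\nu)=c^\mu_{\lambda^*\nu}\,\|P_\mu\|^2\ \ge\ 0\,.
$$
\hfill$\square$

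\appendix

\section{Support and absolute continuity}\label{appendix}

In this appendix we use the path to obtain further properties of the
measures. We work in any of the cases (R), (H), (T).

\begin{proposition}\label{prop support}
Assume that $R$ is irreducible, that all $k_\alpha$ are positive, that
$x\ne0$, and that the inequalities \eqref{sep Gamma} are strict. Then
$\sigma_{x,y}$ and the measure \eqref{def p} are absolutely continuous, and
their support is $y+C(x)$.
\end{proposition}

\begin{proof}
It suffices to consider $\sigma_{x,y}$. Now the first inequality in
\eqref{distance} is strict, and $\theta(\la\alpha,z\ra)$ is bounded on
$y+C(x)$. Hence at the points of $\Omega$ with $\la\alpha,v\ra\ne0$ one has,
uniformly,
\begin{equation}\label{rate expansion}
r_\alpha>0\,,\qquad r_\alpha=r_\alpha^0+O(1)\,,\qquad
r^0_\alpha:=\frac{k_\alpha}{1-t}\,.
\end{equation}

We first determine the support. Choose a finite sequence in $Wx$ which starts
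at $x$, contains every point of $Wx$, and whose consecutive terms are distinct
and differ by a reflection. By \eqref{density} and \eqref{rate expansion},
the velocity follows this sequence on $[0,t_*]$ with a positive density of
jump times. Every point of $C(x)$ is a convex combination of the terms of the
sequence, and $|Z_1-Z_{t_*}|\le(1-t_*)|x|$. Taking $t_*$ close to $1$, we see
that every neighborhood of a point of $y+C(x)$ has positive measure.

To prove absolute continuity, let $\PP^0$ be the law of the process in which
each nonzero rate $r_\alpha$ is replaced by $r^0_\alpha$. By \eqref{density},
the relative entropy of $\PP$ with respect to $\PP^0$ on $[0,t_*]$ equals
$$
\EE\int_0^{t_*}\sum_\alpha\Big(r_\alpha\log\frac{r_\alpha}{r^0_\alpha}
-r_\alpha+r^0_\alpha\Big)dt\ \le\
\EE\int_0^{t_*}\sum_\alpha\frac{(r_\alpha-r^0_\alpha)^2}{r^0_\alpha}\,dt\,.
$$
Here the sums run over the $\alpha\in R_+$ with $\la\alpha,v_t\ra\ne0$. By
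\eqref{rate expansion} this is bounded as $t_*\to1$. So the densities form a
uniformly integrable martingale, and $\PP$ is absolutely continuous with
respect to $\PP^0$ on the whole time interval $[0,1)$. It remains to show that
$\PP^0(Z_1\in N)=0$ for every Lebesgue null set $N\subset V$.

Under $\PP^0$, and in the time variable $-\log(1-t)\in[0,\infty)$, the
velocity is an irreducible homogeneous Markov chain on $Wx$. Hence the
probability that it visits all of $Wx$ before $t_*$ tends to $1$ as
$t_*\to1$. Condition on the sequence $v^{(0)},\dots,v^{(m)}$ of velocities on
$[0,t_*]$, and assume that it contains all of $Wx$. The jump times have a
density, and $Z_{t_*}$ is an affine function of them, with the partial
derivatives $v^{(j-1)}-v^{(j)}$. These vectors span a nonzero $W$-invariant
subspace, which must be $V$. So the conditional law of $Z_{t_*}$ is absolutely
continuous. By the Markov property of the velocity, $Z_1-Z_{t_*}$ is
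conditionally independent of $Z_{t_*}$. The conditional probability of
$\{Z_1\in N\}$ is therefore zero. Letting $t_*\to1$ finishes the proof.
\end{proof}

\end{document}
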